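\documentclass[12pt]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Convexity of the free boundary in the exterior obstacle problem for the half Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the free boundary of the exterior obstacle problem for the half Laplacian around an arbitrary convex body in $\R^d$, $d\ge2$, is a strictly convex real analytic hypersurface. We also prove that the region it encloses depends concavely, in the sense of Minkowski addition, on the body and on the reciprocal of the absorption parameter.
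\end{abstract}

\noindent\textbf{Keywords:} free boundary problems, half Laplacian, thin obstacle problem, convexity, Minkowski addition.

\noindent\textbf{AMS Subject Classification 2020:} 35R35, 35R11, 52A20.

\section{Introduction}

This paper is about the shape of the solution to the following nonlocal obstacle problem.

\begin{problem}\label{problem}
Let $d\ge2$, let $K\subset\R^d$ be a convex body and let $\lambda>0$. Find a continuous function $u:\R^d\to[0,1]$ with compact support such that, with $\Omega=\{u>0\}$,
\begin{equation*}
\left\{
\begin{aligned}
(-\Delta)^{1/2}u&=-\lambda&&\text{in }\Omega\setminus K,\\
(-\Delta)^{1/2}u&\ge-\lambda&&\text{in }\R^d\setminus K,\\
u&=1&&\text{on }K.
\end{aligned}
\right.
\end{equation*}
\end{problem}

The operator $(-\Delta)^{1/2}$ is the Fourier multiplier on $\R^d$ with symbol $|\xi|$, and the first two conditions are understood in the sense of distributions. A convex body is a compact convex set with nonempty interior; no smoothness is assumed. The set $\partial\Omega$ is the free boundary. These are the Euler--Lagrange conditions for minimizing $\frac12\|(-\Delta)^{1/4}u\|_{L^2}^2+\lambda\int u$ under the constraint $u\ge\mathbf 1_K$.

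Obstacle problems for the half Laplacian are equivalent to thin obstacle problems in $\R^{d+1}$, and their local theory is well developed, see e.g.\ \cite{AC,ACS,BFR,KPS,PSU}. Much less is known about global shape. For the Laplacian, exterior problems with absorption inherit convexity from the fixed body; this theory goes back to Caffarelli and Spruck \cite{CS}, see also \cite{Ka}. For the fractional Laplacian on $\R^d$, starshapedness is inherited in ring problems \cite{JKS19} and in the exterior Bernoulli problem \cite{JKS22}, whereas the convexity result of \cite{JKS22} concerns the spectral half Laplacian. Convex contact sets were obtained in \cite{ERW} for certain global solutions of the thin obstacle problem. Those solutions are convex functions on $\R^d$, while the solution of Problem \ref{problem} is neither convex nor concave.

To our knowledge, it was not known in any dimension $d\ge2$ whether $\Omega$ has to be convex. We show that it does.

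\begin{thm}\label{main}
For every convex body $K\subset\R^d$ and every $\lambda>0$, Problem \ref{problem} has exactly one solution. Its positivity set $\Omega_\lambda(K)$ is convex. Moreover, $\partial\Omega_\lambda(K)$ is a real analytic hypersurface which contains no line segment.
\end{thm}

The second result describes the dependence on the data. Sums of sets are Minkowski sums.

\begin{thm}\label{minkowski}
Let $K_0,K_1\subset\R^d$ be convex bodies, $\lambda_0,\lambda_1>0$ and $\tau\in(0,1)$. Put
\[
K_\tau=(1-\tau)K_0+\tau K_1,\qquad \frac1\lambda=\frac{1-\tau}{\lambda_0}+\frac{\tau}{\lambda_1}.
\]
Then
\[
(1-\tau)\,\Omega_{\lambda_0}(K_0)+\tau\,\Omega_{\lambda_1}(K_1)\subset\Omega_\lambda(K_\tau).
\]
\end{thm}

\begin{cor}\label{urysohn}
Fix $\lambda>0$. Among convex bodies $K$ of given mean width, balls maximize both the mean width and the volume of $\Omega_\lambda(K)$.
\end{cor}

\begin{rem}
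The choice $K_0=K_1=K$ shows that $\{(x,t):t>0,\ x\in\Omega_{1/t}(K)\}$ is convex. In particular, $t\mapsto|\Omega_{1/t}(K)|^{1/d}$ is concave. For the classical Bernoulli problem, results of the type of Theorem \ref{minkowski} and Corollary \ref{urysohn} are due to Bianchini and Salani \cite{BS}.
\end{rem}

\begin{rem}
We make no claim about the sets $\{u>t\}$ with $0<t<1$, about other powers of the Laplacian, or about the Bernoulli free boundary condition.
\end{rem}

The main step is to show that the Hessian of the harmonic extension of $u$ has at most one positive eigenvalue. The idea of following the signature of this Hessian along a deformation from a ball, after adding a small harmonic quadratic, is due to Kulczycki \cite{Ku}. He used it to prove that the torsion function of the half Laplacian is concave in convex planar domains. Li and Shi \cite{LS} recently extended his theorem to all dimensions by means of an inequality of Gleason and Wolff \cite{GW}, which we use as well.

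In those papers the edge of the slit is given and convex. Here it is unknown, could a priori be singular, and its convexity is the conclusion. What makes the argument possible is that $u$ vanishes to order $3/2$ at regular free boundary points. Near such a point the perturbed Hessian has the right signature \emph{whatever the curvature of the free boundary is}. A second difference is that we have no explicit solution for the ball, so the starting point of the deformation needs a deformation of its own.

Section \ref{prelim} collects facts on the thin obstacle problem and on Hessians of harmonic functions, and contains the analysis near the free boundary. Theorems \ref{main} and \ref{minkowski} and Corollary \ref{urysohn} are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

We write $X=(x,y)\in\R^d\times\R$ and identify $\R^d$ with $\{y=0\}$. Balls $B_r(X)$ and $B_r=B_r(0)$ are taken in $\R^{d+1}$, and $e_y=(0,1)$. The words \emph{even}, \emph{odd} and \emph{symmetric} refer to the reflection $y\mapsto-y$. Derivatives at $y=0$ are taken from above. For $D\subset\R^{d+1}$ we put $D^+=D\cap\{y>0\}$.

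Let $D$ be open and symmetric. We denote by $\cS(D)$ the set of continuous, even, superharmonic functions $V$ in $D$ which are nonnegative on $D\cap\R^d$ and harmonic outside the contact set
\[
\Lambda(V)=\{x\in D\cap\R^d:V(x,0)=0\}.
\]
These are the solutions of the thin obstacle problem with zero obstacle. The interior of $\Lambda(V)$ and its boundary $\Gamma(V)$ are taken relative to $D\cap\R^d$. The basic examples are
\[
h_{a,\nu,b}(X)=a\re\,(x\cdot\nu-b+i|y|)^{3/2},\qquad a>0,\quad \nu\in\R^d,\ |\nu|=1,\quad b\in\R.
\]
We call $Z\in\Gamma(V)$ \emph{regular} if $c_kV(Z+r_k\,\cdot)\to h_{1,\nu,0}$ locally uniformly for some $\nu$ and some sequences $r_k\to0^+$, $c_k>0$.

\begin{prop}[\cite{AC,ACS,KPS}; see also Chapter 9 of \cite{PSU}]\label{known}
Let $V\in\cS(B_1)$.
\begin{enumerate}[(i)]
\item We have $\|V\|_{C^{1,1/2}(\overline{B_{1/2}^+})}\le C_d\|V\|_{L^\infty(B_1)}$. On $B_1\cap\R^d$ it holds $\partial_yV\le0$, with equality outside $\Lambda(V)$.
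\item If $Z\in\Gamma(V)$ is not regular, then some sequence $c_kV(Z+r_k\,\cdot)$ with $r_k\to0^+$, $c_k>0$, converges locally uniformly to a nonzero element of $\cS(\R^{d+1})$ which is homogeneous of degree at least $2$.
\item Near a regular point, $\Gamma(V)$ is a real analytic hypersurface of $\R^d$.
\end{enumerate}
\end{prop}

By (i), a locally bounded sequence in $\cS(D)$ has a locally uniformly convergent subsequence. If $V_k\in\cS(D)$ and $V_k\to V$ locally uniformly, then $V\in\cS(D)$ and the convergence is locally $C^1$ on $D\cap\{y\ge0\}$. In particular,
\begin{equation}\label{persist}
\text{each compact subset of }\{x:\partial_yV(x,0)<0\}\text{ lies in }\Lambda(V_k)\text{ for large }k.
\end{equation}

\begin{lemma}[Comparison]\label{comparison}
Let $V\in\cS(D)$, and let $W$ be continuous and superharmonic in $D$ and nonnegative on $D\cap\R^d$. Then $\max\{V-W,0\}$ is subharmonic in $D$. If also $W\in\cS(D)$, then $|V-W|$ is subharmonic.
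\end{lemma}
\begin{proof}
The open set $\{V>W\}$ does not meet $\Lambda(V)$, so $V-W$ is subharmonic there.
\end{proof}

Let $u:\R^d\to[0,1]$ be continuous with compact support, let $U$ be its even Poisson extension, and put $V=U-\lambda|y|$. Then
\[
\Delta V=-2\big((-\Delta)^{1/2}u+\lambda\big)\otimes\delta_0(y).
\]
Hence $u$ solves Problem \ref{problem} if and only if it is the trace of a function $V$ with
\begin{equation}\label{extension}
V\in C(\R^{d+1})\cap\cS(\R^{d+1}\setminus K),\qquad V=1\text{ on }K,\qquad \lim_{|X|\to\infty}(V+\lambda|y|)=0.
\end{equation}

The next lemma will rule out singular free boundary points. For $\xi\in\R^d$ put
\[
J_\xi V=V-(X-\xi)\cdot\nabla V.
\]
This function is harmonic wherever $V$ is.

\begin{lemma}\label{regular}
Let $V\in\cS(D)$.
\begin{enumerate}[(i)]
\item If $J_\xi V\ge0$ in $D^+$ for all $\xi$ in a nonempty open subset of $\R^d$, then every point of $\Gamma(V)$ is regular.
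\item If $J_0V>0$ in $D^+$, then $x\cdot\nabla_x\partial_yV<0$ and $\partial_yV<0$ in the interior of $\Lambda(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $Z\in\Gamma(V)$ is not regular, and let $H$ be the limit in Proposition \ref{known}(ii). In $\{y>0\}$ we have $c_kr_k(J_\xi V)(Z+r_kX)\to(\xi-Z)\cdot\nabla H(X)$. So $\partial_eH\ge0$ there for all $e$ in an open subset of $\R^d$. By the Herglotz representation, $\partial_eH$ is a multiple of $y$ plus the Poisson integral of its trace, and the trace is integrable against $(1+|x|)^{-d-1}$. The trace is nonnegative and homogeneous of degree at least $1$, so it vanishes. Thus $H=y\,p\cdot x+f(y)$ for $y>0$, with some $p\in\R^d$. Harmonicity and homogeneity give $f=0$, and $\partial_yH\le0$ on $\R^d$ gives $p=0$. This contradicts $H\neq0$.

(ii) Near an interior point of $\Lambda(V)$, the function $V$ is smooth up to $y=0$ by odd reflection, and $J_0V=0$ on $y=0$. Hopf's lemma gives $0<\partial_yJ_0V=-x\cdot\nabla_x\partial_yV$. So the nonpositive function $\partial_yV(\cdot,0)$ has no critical point in the interior of $\Lambda(V)$, and therefore no zero there.
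\end{proof}

We need an expansion at regular points whose error is better than quadratic and whose constants are stable under perturbation of the solution. For a single solution such an expansion is known, see \cite{KPS}. To have the uniformity at hand we give a proof, following the linearization scheme of De Silva \cite{D}.

\begin{lemma}\label{flat}
There are $\delta,C>0$, depending only on $d$, with the following property. If $V\in\cS(B_1)$, $0\in\Gamma(V)$ and $\|V-h_{1,\nu_0,0}\|_{L^\infty(B_1)}\le\delta$, then for some $a\in[\frac12,2]$ and some $\nu$,
\[
|V(X)-h_{a,\nu,0}(X)|\le C|X|^{9/4}\qquad\text{in }B_1.
\]
\end{lemma}
\begin{proof}
Write $x=(x',x_d)$, $\zeta=x_d+i|y|$, $P=\{x_d\le0,\,y=0\}$ and $E=\{\zeta=0\}$. We use the following linear fact. Let $w$ be even and continuous in $B_1\setminus E$, harmonic in $B_1\setminus P$ and zero on $P\setminus E$, with $|w|\le1$. Then
\begin{equation}\label{linear}
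|w-p|\le C_d|X|^{5/2}\ \text{ in }B_{1/2}\setminus E,\qquad p=(c_0+c'\cdot x')\re\zeta^{1/2}+c_1\re\zeta^{3/2},
\end{equation}
with $|c_0|+|c'|+|c_1|\le C_d$. Indeed, $E$ has zero capacity, and \eqref{linear} is the beginning of the expansion of $w$ in homogeneous solutions of the slit problem, see \cite[Section 4]{DS}.

\emph{Claim.} There are $\rho\in(0,\frac14)$ and $\eta_0,C_0>0$ such that the following holds. Let $V\in\cS(B_1)$, $0\in\Gamma(V)$, $a\in[\frac12,2]$, $|b|\le1$, $0<\eta\le\eta_0$ and $\|V-h_{a,\nu,b}\|_{L^\infty(B_1)}\le\eta$. Then there are $\tilde a,\tilde\nu,\tilde b$ with
\[
|\tilde a-a|+|\tilde\nu-\nu|+|\tilde b-b|\le C_0\eta,\qquad|\tilde b|\le\rho,\qquad\|V-h_{\tilde a,\tilde\nu,\tilde b}\|_{L^\infty(B_\rho)}\le\rho^{9/4}\eta.
\]

The dimensional constants $\rho$ and $C_0$ are specified below. Suppose that the claim fails for sequences $V_k$, $h_k=h_{a_k,\nu_k,b_k}$ and $\eta_k\to0$. After rotations and passing to a subsequence, $\nu_k=e_d$, $a_k\to a$ and $b_k\to b$. Since $0\in\Gamma(V_k)$, uniform convergence excludes $b<0$, and \eqref{persist} excludes $b>0$. So $b=0$.

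Put $w_k=(V_k-h_k)/\eta_k$. On each compact subset of $B_1\setminus E$, for large $k$, the function $w_k$ is harmonic off $P$ and, by \eqref{persist}, zero on $P$. Hence a subsequence converges locally uniformly in $B_1\setminus E$ to a function $w$ to which \eqref{linear} applies. The function $p$ in \eqref{linear} is a directional derivative of the family $h$ with respect to its parameters at $(a,e_d,0)$. This family is $C^1$ in the parameters, uniformly in $B_1$. So there are $\tilde h_k=h_{\tilde a_k,\tilde\nu_k,\tilde b_k}$, with parameters within $C_0\eta_k$ of those of $h_k$, such that $(\tilde h_k-h_k)/\eta_k\to p$ uniformly. This fixes $C_0$, and $\tilde b_k\to0$. By Lemma \ref{comparison}, $|V_k-\tilde h_k|$ is subharmonic. The mean value inequality and dominated convergence give
\[
\limsup_{k\to\infty}\frac1{\eta_k}\|V_k-\tilde h_k\|_{L^\infty(B_\rho)}\le\frac1{|B_\rho|}\int_{B_{2\rho}}|w-p|\le C_d'\rho^{5/2}.
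\]
If $\rho$ is chosen with $C_d'\rho^{1/4}<1$, this is a contradiction. The claim is proved.

For small $\delta$, the claim can be applied successively to $V^j=\rho^{-3j/2}V(\rho^j\,\cdot)$ with $\eta=\delta_j:=\delta\rho^{3j/4}$. We obtain $a_j\in[\frac12,2]$, $\nu_j$ and $|b_j|\le1$ such that
\[
\|V^j-h_{a_j,\nu_j,b_j}\|_{L^\infty(B_1)}\le\delta_j,\qquad|a_{j+1}-a_j|+|\nu_{j+1}-\nu_j|+|\rho b_{j+1}-b_j|\le C_0\delta_j.
\]
Thus $(a_j,\nu_j)$ is within $C\delta_j$ of a limit $(a,\nu)$, and $|b_j|\le C_0\sum_{i\ge j}\rho^{i-j}\delta_i\le C\delta_j$. Hence $\|V^j-h_{a,\nu,0}\|_{L^\infty(B_1)}\le C\delta_j$ for all $j$, which is the assertion.
\end{proof}

\begin{lemma}[The Hessian near a regular point]\label{edge}
Let $V_k\in\cS(D)$ converge locally uniformly to $V$, and let $Z\in\Gamma(V)$ be regular. Let $X_k=(x_k,y_k)\to Z$, with $y_k\ge0$ and $X_k\notin\Gamma(V_k)$. Then
\[
D^2V_k(X_k)=N_k+o(1)\qquad\text{as }k\to\infty,
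\]
where the matrices $N_k$ have the following form. There is a unit vector $\nu_k\in\R^d$ such that $N_k$ vanishes on $\{\nu_k,e_y\}^\perp$, and in the basis $\nu_k,e_y$ of the remaining plane
\[
N_k=\begin{pmatrix}\alpha_k&\gamma_k\\ \gamma_k&-\alpha_k\end{pmatrix},\qquad\alpha_k\ge0,\qquad\alpha_k^2+\gamma_k^2\to\infty.
\]
The vector $\nu_k$ is normal to $\Gamma(V_k)$ at a point nearest to $X_k$.
\end{lemma}
\begin{proof}
Choose $c,r>0$ such that $cV(Z+r\,\cdot)$ is within $\delta/2$ of some $h_{1,\nu,0}$ in $B_2$. Lemma \ref{flat} applies to this function, and also to $cV_k(Z'+r\,\cdot)$ if $k$ is large and $Z'\in\Gamma(V_k)$ is close to $Z$. So
\begin{equation}\label{expansion}
|V_k(Z'+X)-h_{a',\nu',0}(X)|\le C|X|^{9/4}\qquad\text{for }|X|<r,
\end{equation}
with $a'\ge a_0>0$, where $a_0$ and $C$ do not depend on $k$ and $Z'$. After rescaling \eqref{expansion} and using $C^1$ convergence, we find that for each fixed $e\in\R^d$ and all small $t>0$,
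\begin{equation}\label{sides}
V_k(Z'+te)>0\ \text{ if }e\cdot\nu'>0,\qquad\partial_yV_k(Z'+te)<0\ \text{ if }e\cdot\nu'<0.
\end{equation}
The same holds for $V$ at $Z$. Hence, by \eqref{persist}, any ball of $\R^d$ centered at $Z$ meets both $\Lambda(V_k)$ and its complement for large $k$. So if $Z_k\in\Gamma(V_k)$ is nearest to $X_k$, then $r_k:=|X_k-Z_k|\to0$. Let $a_k,\nu_k$ be given by \eqref{expansion} at $Z_k$, and put $h_k=h_{a_k,\nu_k,0}(\cdot-Z_k)$.

If $x_k\ne Z_k$, then $B_{r_k}(X_k)\cap\R^d$ is a ball with center $x_k$ which has $Z_k$ on its boundary and misses $\Gamma(V_k)$. So $V_k$ is either positive or identically zero on it. By \eqref{sides}, $x_k-Z_k$ is a positive multiple of $\nu_k$ in the first case, and a negative multiple in the second. Therefore $h_k$ is, respectively, positive or zero on the same ball. Using odd reflection in the second case, we see that $V_k-h_k$ extends from $B_{r_k}(X_k)^+$ to a harmonic function in $B_{r_k}(X_k)$ bounded by $Cr_k^{9/4}$. This is also true if $x_k=Z_k$, as the ball then lies in $\{y>0\}$. Interior estimates give
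\[
|D^2V_k(X_k)-D^2h_k(X_k)|\le Cr_k^{1/4}.
\]
Finally, $N_k=D^2h_k(X_k)$ has the stated form with $\alpha_k-i\gamma_k=\frac34a_k\zeta_k^{-1/2}$, where $\zeta_k=(x_k-Z_k)\cdot\nu_k+iy_k$ has modulus $r_k$ and argument in $[0,\pi]$.
\end{proof}

Let $\cL$ be the set of trace-free symmetric $(d+1)\times(d+1)$ matrices which are negative definite on some $d$-dimensional subspace. Equivalently, these are the trace-free symmetric matrices with one positive and $d$ negative eigenvalues. The set $\cL$ is open among trace-free symmetric matrices.

\begin{prop}[Gleason and Wolff \cite{GW}; see also Section 3 of \cite{LS}]\label{GW}
If $w$ is harmonic in an open set $G\subset\R^{d+1}$ and $D^2w\in\cL$ in $G$, then $\log|\det D^2w|$ is superharmonic in $G$.
\end{prop}

\begin{lemma}[Deformation]\label{deformation}
Let $\cG=\{(t,X):t\in[0,1],\ X\in G_t\}$ be bounded and relatively open in $[0,1]\times\R^{d+1}$. Let $w_t(X)$ be continuous on $\cG$ and harmonic in $X$. Assume that $D^2w_0\in\cL$ in $G_0$, and that
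\begin{equation}\label{H}
\begin{gathered}
\text{if $(t_k,X_k)\in\cG$ converges to a point outside $\cG$,}\\
\text{then $D^2w_{t_k}(X_k)\in\cL$ for all large $k$.}
\end{gathered}
\end{equation}
Then $D^2w_t\in\cL$ in $G_t$ for every $t\in[0,1]$.
\end{lemma}
\begin{proof}
The Hessian is continuous on $\cG$. By \eqref{H}, the set $\mathcal B\subset\cG$ where it is not in $\cL$ is compact. Suppose that $\mathcal B\ne\emptyset$, and let $t_*>0$ be the least value of $t$ on $\mathcal B$. Choose an open set $O\Subset G_{t_*}$ containing the slice of $\mathcal B$ at $t_*$. For $t<t_*$ close to $t_*$, Proposition \ref{GW} gives
\[
\min_{\overline O}|\det D^2w_t|=\min_{\partial O}|\det D^2w_t|,
\]
and the right side has a positive limit as $t\to t_*$. So at each point of $O$ the matrix $D^2w_{t_*}$ is a nonsingular limit of elements of $\cL$. It therefore belongs to $\cL$, a contradiction.
\end{proof}

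\section{Proofs of the main results}\label{proofs}

We first replace $K$ by a smooth body of $\R^{d+1}$, and $\R^{d+1}$ by a large ball. Fix $\lambda,r_0>0$ and put
\[
M=1+\lambda r_0,\qquad L=(d+1)M/\lambda,\qquad R_0=r_0+L.
\]
We call $A\subset\overline B_{r_0}$ \emph{admissible} if it is a symmetric convex body of $\R^{d+1}$, with $0$ in its interior, whose boundary is $C^\infty$ and has positive principal curvatures.

Let $A$ be admissible and $R\ge R_0+2$. Let $V=V_{A,R}$ solve the classical obstacle problem in $B_R\setminus A$ with lower obstacle $-\lambda|y|$, and with boundary values $1$ on $\partial A$ and $-\lambda|y|$ on $\partial B_R$, see \cite{KS}. Set $V=1$ on $A$. Then $V$ is even and continuous in $\overline B_R$. By the strong minimum principle, $V>-\lambda|y|$ in the connected set $(B_R\setminus A)^+$. Hence $V\in\cS(B_R\setminus A)$.

Part (iii) of the next lemma is the usual comparison with dilates, used for the fractional Laplacian in \cite{JKS19,JKS22}.

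\begin{lemma}\label{basic}
The function $V=V_{A,R}$ has the following properties.
\begin{enumerate}[(i)]
\item $-\lambda|y|\le V\le\min\{1,M-\lambda|y|\}$, and $V$ is superharmonic in $B_R$.
\item $V(x,0)=0$ for $R_0\le|x|\le R$.
\item $V(\xi+s(X-\xi))\ge sV(X)$ for $\xi\in A\cap\R^d$, $0<s<1$ and $X\in B_R$.
\item All points of $\Gamma(V)$ are regular. In the interior of $\Lambda(V)$ we have $\partial_yV<0$ and $x\cdot\nabla_x\partial_yV<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The upper bounds follow from Lemma \ref{comparison}. Since $V\le1$, the mean value inequality also holds at the points of $A$.

(ii) Let $R_0\le|x_0|<R$ and $q=ML^{-2}(|x-x_0|^2-dy^2)$. This polynomial is harmonic, and nonnegative on $\R^d$. We have $q\ge-\lambda|y|$ in $B_L(x_0)$, and $q=M-\lambda y^2/L\ge M-\lambda|y|$ on $\partial B_L(x_0)$. The set $B_L(x_0)\cap B_R$ does not meet $A$, and comparison in this set gives $V(x_0,0)\le q(x_0,0)=0$.

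(iii) Let $B^s=\xi+s(B_R-\xi)\subset B_R$. The function $sV(\xi+(\cdot-\xi)/s)$ belongs to $\cS(B^s\setminus A)$, because $\xi+s(A-\xi)\subset A$. It equals $-\lambda|y|$ on $\partial B^s$ and is at most $1$. By comparison it lies below $V$.

(iv) Differentiating (iii) at $s=1$ gives $J_\xi V\ge0$ in $(B_R\setminus A)^+$. If $J_0V$ had a zero there, it would vanish identically. Then $V+\lambda y$ would be homogeneous of degree one and zero on $\partial B_R$, hence zero, which is false near $A$. So Lemma \ref{regular} applies.
\end{proof}

\begin{prop}\label{signature}
Let $V=V_{A,R}$. At every point of $B_R\setminus(A\cup\Lambda(V))$ the matrix $D^2V$ has at most one positive eigenvalue.
\end{prop}
\begin{proof}
For $t\in[0,1]$ the body $A_t=(1-t)\overline B_{r_0}+tA$ is admissible, and its boundary depends smoothly on $t$. Put
\[
V_t=V_{A_t,R},\qquad\Lambda_t=\Lambda(V_t),\qquad\Gamma_t=\Gamma(V_t),\qquad G_t=B_R\setminus(A_t\cup\Lambda_t),
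\]
and let $Q=\frac12(dy^2-|x|^2)$, which is harmonic. It suffices to prove that $D^2(V_1+\eps Q)\in\cL$ in $G_1$ for all small $\eps>0$. By symmetry we only consider points with $y\ge0$. For $x\ne0$ we put $T_x=\{\xi\in\R^d:\xi\cdot x=0\}$.

\medskip
\emph{Step 1. The inner boundary.} The bodies $A_t$ satisfy an interior ball condition with a common radius $\rho$. If $B_\rho(Y)\subset A_t$, the minimum principle gives
\[
V_t(X)\ge1-C\big(\rho^{1-d}-|X-Y|^{1-d}\big)\qquad\text{in }B_R\setminus A_t,
\]
with $C$ independent of $t$ and $Y$. Hence $0\le1-V_t\le C\dist(\cdot,A_t)$. So $|V_t-V_{t'}|\le C|t-t'|$ on $A_t\cup A_{t'}$, and by Lemma \ref{comparison} in all of $B_R$. In particular the set $\cG$ formed by the $G_t$ is relatively open.

Moreover, $V_t$ is positive, and thus harmonic, in a collar of $\partial A_t$ of fixed width. By Schauder estimates, $\nabla V_t(X)$ and $D^2V_t(X)$ are jointly continuous in $(t,X)$ up to $\partial A_t$. By Hopf's lemma $\nabla V_t\ne0$ on $\partial A_t$. On the tangent hyperplanes of $\partial A_t$, the form $D^2V_t$ is $-|\nabla V_t|$ times the second fundamental form. It is therefore negative definite there, uniformly in $t$ and in the point.

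\medskip
\emph{Step 2. The outer boundary.} By Lemma \ref{basic}(ii), the odd extension of $V_t+\lambda y$ from $\{y\ge0\}$ is harmonic in $\{R_0<|X|<R\}$ and zero on $\partial B_R$. We can write it as $yg_t$, where $g_t$ is smooth in $\{R_0<|X|\le R\}$, with derivatives continuous in $(t,X)$. We have $g_t=0$ on $\partial B_R$, and $g_t>0$ in the open shell by the strong maximum principle and Hopf's lemma. Comparison with a small multiple of the harmonic function $y(|X|^{-d-1}-R^{-d-1})$ in $\{R_0+1<|X|<R\}^+$ shows that
\[
\nabla g_t=-\beta X\quad\text{on }\partial B_R,\qquad\beta=\beta(t,X)>0.
\]
The function $\beta$ is continuous, so it has a positive lower bound. For all vectors $\xi,\eta$,
\[
D^2V_t(\xi,\eta)=(\xi\cdot e_y)\,\partial_\eta g_t+(\eta\cdot e_y)\,\partial_\xi g_t+y\,D^2g_t(\xi,\eta).
\]
In particular,
\begin{equation}\label{outer}
D^2V_t(\xi,\xi)=-\beta y|\xi|^2\qquad\text{for $\xi$ tangent to $\partial B_R$.}
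\end{equation}
This degenerates at the equator, so there we use another hyperplane. Put $v=x/|x|+e_y/(2d)$. On $\partial B_R$ we have $D^2V_t(v,v)=-\beta|x|/d+O(y)$, and $D^2V_t(\xi,v)=O(y)|\xi|$ for $\xi\in T_x$. Hence there is $y_0>0$, independent of $t$, such that at the points of $\partial B_R$ with $0\le y\le y_0$,
\begin{equation}\label{equator}
D^2V_t(\xi+sv,\xi+sv)\le-cy|\xi|^2+Cy|\xi||s|-cs^2\le0\qquad(\xi\in T_x,\ s\in\R).
\end{equation}
On the same hyperplane, $D^2Q(\xi+sv,\xi+sv)=-|\xi|^2-(1-\frac1{4d})s^2$ is negative definite.

We now use Step 1 on $\partial A_t$, \eqref{outer} for $y\ge y_0$, and \eqref{equator} for $y\le y_0$. They show that for all small $\eps>0$,
\begin{equation}\label{fixed}
D^2(V_t+\eps Q)\in\cL\quad\text{on }\partial A_t\cup\partial B_R,\quad\text{for all }t\in[0,1].
\end{equation}

\medskip
\emph{Step 3. For small $\eps>0$, the family $w_t=V_t+\eps Q$ satisfies \eqref{H}.} Let $(t_k,X_k)\in\cG$ converge to $(t,X)\notin\cG$. If $X\in\partial A_t\cup\partial B_R$, the conclusion follows from \eqref{fixed} and the continuity of the Hessian.

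Let $X$ be an interior point of $\Lambda_t$. By Lemma \ref{basic}(iv) and \eqref{persist}, a fixed neighborhood of $X$ in $\R^d$ lies in $\Lambda_{t_k}$ for large $k$. Odd reflection of $V_{t_k}$ gives $D^2w_{t_k}(X_k)\to D^2w_t(X)$. The restriction of the limit form to $\R^d$ is $-\eps I$, so the limit belongs to the open set $\cL$.

Finally, let $X\in\Gamma_t$. This point is regular, so $D^2V_{t_k}(X_k)=N_k+o(1)$ as in Lemma \ref{edge}. Let $e_k$ be a unit eigenvector of $N_k$ for its negative eigenvalue, which tends to $-\infty$. Both $N_k$ and $D^2Q$ preserve the subspace $\{\nu_k,e_y\}^\perp$, on which they equal $0$ and $-I$ respectively. Hence, for large $k$,
\[
N_k+\eps D^2Q\le-\eps I\qquad\text{as a form on }\{\nu_k,e_y\}^\perp\oplus\R e_k.
\]
This subspace has dimension $d$, so $D^2w_{t_k}(X_k)\in\cL$ for large $k$.

\medskip
\emph{Step 4. For small $\eps>0$ we have $D^2(V_0+\eps Q)\in\cL$ in $G_0$.} Let $\Phi=|X|^{1-d}$. We apply Lemma \ref{deformation}, on the fixed set $G_0$, to
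\[
f_\theta=\theta V_0+(1-\theta)\Phi+\eps Q,\qquad\theta\in[0,1].
\]
The form $D^2\Phi$ is negative definite on the tangent hyperplanes of spheres centered at $0$. So $D^2f_0\in\cL$ in $\overline B_R\setminus B_{r_0}$ for small $\eps$. It remains to check \eqref{H}. As $D^2V_0$ is continuous up to the boundary of $G_0^+$ away from $\Gamma_0$, it is enough to show that $D^2f_\theta\in\cL$, for all $\theta$, near $\Gamma_0$ and on $\partial G_0\setminus\Gamma_0$.

By uniqueness, $V_0$ depends only on $r=|x|$ and $y$, and so does $f_\theta$. For $x\ne0$, the matrix $D^2f_\theta$ is the direct sum of $r^{-1}\partial_rf_\theta\,I$ on $T_x$ and of the $2\times2$ Hessian $m$ of $f_\theta$ in the variables $(r,y)$. So
\begin{equation}\label{criterion}
\partial_rf_\theta<0\ \text{ and }\ \det m<0\quad\Longrightarrow\quad D^2f_\theta\in\cL.
\end{equation}
On $y=0$ we have $\Phi_{rr}>0>\Phi_{yy}$ and $\Phi_{ry}=0$.

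Apply Lemma \ref{edge} to the constant sequence $V_0$. The normals to $\Gamma_0$ are radial. So as $X\to\Gamma_0$ we have $r^{-1}\partial_rV_0\to0$, and the Hessian of $V_0$ in $(r,y)$ equals
\[
\begin{pmatrix}\alpha&\gamma\\ \gamma&-\alpha\end{pmatrix}+o(1),\qquad\alpha\ge0,\quad\alpha^2+\gamma^2\to\infty.
\]
For $\theta\le\frac12$, small $\eps$ and $X$ near $\Gamma_0$, the diagonal entries of $m$ thus have opposite signs. For $\theta\ge\frac12$ the unbounded trace-free part of $m$ dominates. Hence there is an open neighborhood $\mathcal N$ of $\Gamma_0$, independent of $\theta$ and of small $\eps$, such that $\det m<0$ in $\mathcal N\setminus\Gamma_0$. Also $r^{-1}\partial_rf_\theta\le-\eps+o(1)$ as $X\to\Gamma_0$. So \eqref{criterion} applies close to $\Gamma_0$.

Next consider the compact set $\Sigma=\overline{\Lambda_0}\setminus\mathcal N$, which contains the equator of $\partial B_R$. On $\Sigma$ we have $\partial_{rr}V_0=\partial_{yy}V_0=0$. Moreover $\partial_{ry}V_0<0$, by Lemma \ref{basic}(iv) and, on the equator, by Step 2. For $\eps=0$ and every $\theta$ this gives
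\[
\det m=(1-\theta)^2\Phi_{rr}\Phi_{yy}-\theta^2(\partial_{ry}V_0)^2<0\qquad\text{on }\Sigma.
\]
By compactness there is $y_1>0$ such that, for all $\theta$ and all small $\eps$, we have $\det m<0$ on $\Sigma$ and on the band $\partial B_R\cap\{0\le y\le y_1\}$. On $\Lambda_0$ and on this band $\partial_rV_0\le0$, so $\partial_rf_\theta<0$. Thus \eqref{criterion} applies on the band and on all of $\Lambda_0\setminus\Gamma_0$.

On $\partial B_{r_0}$ and on $\partial B_R\cap\{y\ge y_1\}$, both $D^2V_0$ and $D^2\Phi$ are uniformly negative definite on the tangent hyperplanes, by Step 1 and \eqref{outer}. So $D^2f_\theta\in\cL$ there for small $\eps$. This verifies \eqref{H} and completes Step 4.

\medskip
By Steps 3 and 4, Lemma \ref{deformation} applies to $w_t=V_t+\eps Q$. We take $t=1$ and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $0$ is an interior point of $K$. If $V$ and $W$ both satisfy \eqref{extension}, then $|V-W|$ is subharmonic off $K$ and vanishes on $K$ and at infinity. This proves uniqueness.

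\medskip
\emph{Existence.} Choose $r_0$ with $K\subset B_{r_0}$. Choose admissible bodies $A_j\supset K$ converging to $K$ in the Hausdorff distance of $\R^{d+1}$ (see \cite[Section 3.4]{S}), and let $R_j\to\infty$. Put $V_j=V_{A_j,R_j}$.

Every point of $K$ is the vertex of a $d$-dimensional truncated cone of fixed shape contained in $K$. Such a cone has positive capacity in $\R^{d+1}$. By scaling and Wiener's criterion, its vertex is a regular boundary point of its complement. In the unit ball around the vertex, the superharmonic function $V_j$ lies above the harmonic function with boundary values $1$ on the cone and $-\lambda$ on the sphere. So there is a modulus of continuity $\omega$, depending only on the cone and on $\lambda$, with
\begin{equation}\label{modulus}
1-\omega(\dist(X,K))\le V_j(X)\le1\qquad\text{if }\dist(X,K)<1.
\end{equation}
Lemma \ref{basic}(i), (ii) and the maximum principle give
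\[
0\le V_j+\lambda|y|\le M(R_0/|X|)^{d-1}\qquad\text{for }R_0\le|X|\le R_j.
\]
By these bounds and Proposition \ref{known}(i), a subsequence converges locally uniformly in $\R^{d+1}$ to a solution $V$ of \eqref{extension}. Its trace $u$ takes values in $[0,1]$ and vanishes for $|x|\ge R_0$. So $u$ solves Problem \ref{problem}.

Lemma \ref{basic}(iii) passes to the limit for $\xi\in K$. Hence $\Omega=\{u>0\}$ is starshaped with respect to $0$, and $J_\xi V\ge0$ in $\{y>0\}$. We have $J_0V>0$ there, since otherwise $V+\lambda y$ would be homogeneous of degree one, nonzero, and decaying at infinity. By Lemma \ref{regular}, all points of $\Gamma(V)=\partial\Omega$ are regular, and
\begin{equation}\label{strict}
\partial_yV<0\qquad\text{on }\R^d\setminus\overline\Omega.
\end{equation}

\medskip
\emph{Convexity.} Near a point of $\Omega\setminus K$ the functions $V_j$ are harmonic for large $j$, so their Hessians converge. By Proposition \ref{signature},
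\begin{equation}\label{noplane}
\text{at no point of $\Omega\setminus K$ is $D^2u$ positive definite on a two-dimensional plane.}
\end{equation}
Suppose that $a,b\in\Omega$ and that $u(z)=0$ for some $z\in[a,b]$. As $\Omega$ is starshaped, the points $0,a,b$ are not collinear. As $\Omega$ is open, we may multiply $a$ and $b$ by a factor slightly larger than $1$. Then $z$ lies in the relative interior of the triangle $S$ with vertices $0,a,b$, and the sides $[0,a]$ and $[0,b]$ lie in $\Omega$.

We work in the plane of $S$. Let $\ell$ be the affine function with $\ell(0)=1$ and $\ell(a)=\ell(b)=0$, and put
\[
\psi(x)=\ell(x)+\sigma\big(|x|^2-\max\{|a|^2,|b|^2\}\big).
\]
For small $\sigma>0$ we have $\psi(z)>0$ and $\nabla\psi\ne0$ on $S$. Also $\psi\le1$ on $S$ and $\psi\le0$ on $[a,b]$. Choose $\kappa\in(0,1)$ with $u\ge\kappa$ on $[0,a]\cup[0,b]$. Then $u-\kappa\psi$ is nonnegative on $\partial S$ and negative at $z$, so it has a negative minimum at an interior point $x_*$ of $S$.

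Since $u(x_*)<\kappa<1$, we have $x_*\notin K$, and $u$ is $C^1$ near $x_*$. The gradient of $u|_S$ at $x_*$ is $\kappa\nabla\psi(x_*)\ne0$. As $u\ge0$, this forces $u(x_*)>0$. So $x_*\in\Omega\setminus K$, and $D^2u(x_*)\ge2\kappa\sigma I$ on the plane of $S$. This contradicts \eqref{noplane}. Hence $\Omega$ is convex.

\medskip
By Proposition \ref{known}(iii), $\partial\Omega$ is a compact real analytic hypersurface. If it contained a segment, then by analytic continuation it would contain the whole line, which is impossible.
\end{proof}

For the remaining proofs we record two consequences of uniqueness and comparison. First, $K\mapsto\Omega_\lambda(K)$ commutes with rigid motions, and
\begin{equation}\label{scaling}
\Omega_\lambda(K)=\lambda^{-1}\Omega_1(\lambda K).
\end{equation}
Second, if $V$ solves \eqref{extension} for $K$, then comparing $sV(\cdot/s)$ with the solution for $K'$ gives
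\begin{equation}\label{monotone}
0<s\le1,\quad sK\subset K'\qquad\Longrightarrow\qquad s\,\Omega_\lambda(K)\subset\Omega_\lambda(K').
\end{equation}

\begin{proof}[Proof of Theorem \ref{minkowski}]
With $\mu=\tau\lambda/\lambda_1\in(0,1)$ we have $\lambda K_\tau=(1-\mu)\lambda_0K_0+\mu\lambda_1K_1$. So by \eqref{scaling} it suffices to treat the case $\lambda_0=\lambda_1=\lambda=1$, and we drop the index $\lambda$. After translations, $0$ is an interior point of both $K_0$ and $K_1$.

We apply Theorem \ref{main} in dimension $d+1$. For $n\ge1$ consider the convex body
\[
\mathcal K_n=\{(x,z)\in\R^d\times[0,n]:x\in K_{z/n}\},
\]
and let $\mathcal V_n(x,z,y)$ be the corresponding solution of \eqref{extension} in $\R^{d+2}$. Let $V^t$ be the solution for $K_t$. We claim that for each $t\in(0,1)$,
\begin{equation}\label{slice}
\mathcal V_n(x,tn+z,y)\to V^t(x,y)\qquad\text{locally uniformly as }n\to\infty.
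\end{equation}

Each point of $\mathcal K_n$ is within bounded distance of a $(d+1)$-dimensional ball of fixed radius contained in $\mathcal K_n$. So \eqref{modulus} holds for $\mathcal V_n$ and $\mathcal K_n$ with $\omega$ independent of $n$. Also $0\le\mathcal V_n+|y|\le1$. By Proposition \ref{known}(i) and interior estimates, the functions $\mathcal V_n$ are uniformly equicontinuous. The barrier in the proof of Lemma \ref{basic}(ii), with $M=1$ and $d+1$ in place of $d$, shows that $\mathcal V_n(\cdot,0)$ vanishes at distance at least $d+2$ from $\mathcal K_n$.

Let $\widetilde V$ be a subsequential limit of the left side of \eqref{slice}. It is uniformly continuous, equals $1$ on $K_t\times\R$, and solves the thin obstacle problem elsewhere. The bounded function $\widetilde V+|y|$ is the Poisson integral of its trace, which vanishes for large $|x|$. So it tends to $0$ as $|(x,y)|\to\infty$, uniformly in $z$. By Lemma \ref{comparison}, the continuous function
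\[
(x,y)\mapsto\sup_{z\in\R}|\widetilde V(x,z,y)-V^t(x,y)|
\]
is subharmonic outside $K_t$, being a supremum of translates of a subharmonic function. It vanishes on $K_t$ and at infinity, so it is zero. This proves \eqref{slice}.

Now let $x_i\in\Omega(K_i)$ for $i=0,1$, and let $x=(1-\tau)x_0+\tau x_1$. For small $\sigma>0$ put $t_0=\sigma\tau$ and $t_1=1-\sigma(1-\tau)$, so that $(1-\tau)t_0+\tau t_1=\tau$. We have $(1-\sigma)K_i\subset K_{t_i}$, and $\Omega(K_i)$ is open. So \eqref{monotone} gives $x_i\in\Omega(K_{t_i})$ if $\sigma$ is small enough. By \eqref{slice}, $\mathcal V_n(x_i,t_in,0)>0$ for large $n$. The set $\Omega(\mathcal K_n)$ is convex by Theorem \ref{main}, and therefore
\[
\mathcal V_n(x,\tau n,0)>0\qquad\text{for large }n.
\]
If $x\notin\overline{\Omega(K_\tau)}$, then \eqref{strict}, \eqref{slice} and \eqref{persist} give $\mathcal V_n(x,\tau n,0)=0$ for large $n$, a contradiction. Thus the open set $(1-\tau)\Omega(K_0)+\tau\Omega(K_1)$ lies in the closure of the open convex set $\Omega(K_\tau)$, and hence in $\Omega(K_\tau)$.
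\end{proof}

\begin{proof}[Proof of Corollary \ref{urysohn}]
Let $B\subset\R^d$ be the ball centered at $0$ with the same mean width as $K$. By Hadwiger's theorem \cite[Section 3.3]{S}, there are bodies $K^j\to B$, each of which is a Minkowski average of finitely many rotated copies of $K$. Mean width is monotone, rotation invariant and Minkowski linear. By Theorem \ref{minkowski} and induction, the mean width of $\Omega_\lambda(K)$ is thus at most that of $\Omega_\lambda(K^j)$. There are numbers $s_j\le1$ with $s_j\to1$ and $s_jK^j\subset B$. By \eqref{monotone}, $s_j\Omega_\lambda(K^j)\subset\Omega_\lambda(B)$, which proves the statement on mean width. The set $\Omega_\lambda(B)$ is convex and rotation invariant, so it is a ball. The statement on volume now follows from Urysohn's inequality.
\end{proof}

\end{document}
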